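\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{main*}{Main Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\dv}{div}
\setenumerate{label=(\alph*)}

\begin{document}

\title{A short proof of vanishing geodesic distance for the SQG metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer, Harms, and Preston proved that the Riemannian metric behind the surface quasi-geostrophic equation has degenerate geodesic distance. In this article we give a shorter proof. Because the harmonic series diverges, every stream function is an $H^{1/2}$ limit of stream functions whose flows cannot cross a given line. This produces one sequence of diffeomorphisms with two different limits. We also recover the vanishing of the distance on exact diffeomorphisms in all dimensions, without Banyaga's simplicity theorem.
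\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Washabaugh \cite{Was} showed that the surface quasi-geostrophic (SQG) equation
\begin{equation*}
\theta_t+\langle u,\nabla\theta\rangle=0,\qquad \theta=\nabla\times(-\Delta)^{-1/2}u
\end{equation*}
describes geodesics of area preserving diffeomorphisms when velocity fields are measured in $H^{-1/2}$. He conjectured that the geodesic distance of this metric fails to separate points. Bauer, Harms, and Preston \cite{BHP} confirmed this, and our purpose is to give a simpler proof of their result:

\begin{main*}
For every orientable Riemannian surface $(M,g)$ with volume form $\mu$, the right-invariant $H^{-1/2}$ metric on the group $\Diff_\mu(M)$ of volume preserving diffeomorphisms has degenerate geodesic distance. That is, two distinct elements of $\Diff_\mu(M)$ can be joined by arbitrarily short paths.
\end{main*}

This is Corollary~\ref{cor:main} below, a consequence of the local Theorem~\ref{thm:local}. The more general result of \cite{BHP} on exact diffeomorphisms is recovered in Theorem~\ref{thm:exact}. We first place the argument among the earlier ones.

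\subsection{Earlier proofs of degeneracy}

Arnold's description of ideal fluids \cite{Arn} started the study of hydrodynamic equations through right-invariant metrics on diffeomorphism groups. Such metrics are weak, and their distance can vanish. This was found by Eliashberg and Polterovich \cite{EP} for the $L^p$ norms, $p<\infty$, of Hamiltonians and by Michor and Mumford \cite{MM} for the $L^2$ norm of vector fields. Fractional orders were treated in \cite{BBHM,JM1,BHP,JM2}.

Two methods have been used. The articles \cite{MM,BBHM,JM1} construct short paths with prescribed end points. The method of \cite{EP} instead displaces an open set at small cost, by cutting off a Hamiltonian near the moving boundary of the set, and then estimates a double commutator. It was carried over to right-invariant metrics in \cite[Remark~7]{She} and \cite[Theorem~1]{BHP}, and it underlies the only earlier proof of the Main Theorem known to us. To pass from degeneracy to vanishing, both \cite{EP} and \cite{BHP} appeal to Banyaga's simplicity theorem \cite{Ban}.

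\subsection{Walls and commuting diffeomorphisms}

We start from an arbitrary steady flow and approximate it by steady flows which are at rest on a fixed hyperplane, the wall. Diffeomorphisms supported on opposite sides of the wall commute, and we pass to the limit in this relation. No flow has to be computed and no moving boundary has to be tracked. Table~\ref{tab:compare} lists what is saved. No result of \cite{BHP} or \cite{EP} is used.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
& Proof in \cite{BHP} & Present proof\\
\midrule
analysis & multiscale bump functions, tensor products & the sum $\sum k^{-1}\cos kx$\\
flows & cut-off following an explicit moving front & steady, with a fixed wall\\
charts & planar model, Darboux chart, rescaling & any coordinate cube\\
algebra & displacement energy, double commutator identity & a limit of commuting pairs\\
vanishing & Banyaga's simplicity theorem & differentiation along a path\\
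\bottomrule
\end{tabular}
\medskip
\caption{Ingredients of the two proofs. The last row concerns only Theorem~\ref{thm:exact}.}
\label{tab:compare}
\end{table}

Several of the underlying ideas are not new. The principle that cheaply separated supports force degeneracy is due to \cite{EP}, and it remains the reason why the theorem holds. The geometric step is closest to Usher's work on Hofer's metric \cite[Sections~2--3]{Ush}. He studies the closure of the stabilizer of a hypersurface and notes that moving a separating hypersurface displaces the region between its two positions. The use of commutation relations to constrain group topologies appears in the work of Kallman \cite{Kal}; see also \cite{CG}. Lemma~\ref{lem:wall} is an explicit form of the classical absence of traces in $H^{1/2}$ \cite[Chapter~1]{LM}. Step~2 in the proof of Theorem~\ref{thm:exact} is the classical fact that functions of mean zero are sums of Poisson brackets \cite{ALD}.

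\subsection{Structure of the article}

Section~\ref{sec:setting} fixes the setting and proves two short lemmas, from which Section~\ref{sec:main} derives the Main Theorem. Section~\ref{sec:exact} treats exact diffeomorphisms and is not needed for the Main Theorem.

\section{Right-invariant Sobolev metrics in a chart}\label{sec:setting}

\subsection{Geodesic distance}\label{sec:geo}

Let $M$ be a Riemannian manifold of dimension $m\geq2$ with a symplectic form $\omega$. In the Main Theorem $m=2$ and $\omega=\mu$. For $f\in C_c^\infty(M)$ let $\nabla^\omega f$ be the symplectic gradient and $\Fl^f_t$ its flow, which preserves both $\omega$ and $f$. A path $\varphi_t$ of symplectic diffeomorphisms has \emph{Hamiltonian} $f\in C_c^\infty([0,1]\times M)$ if $\partial_t\varphi_t=(\nabla^\omega f_t)\circ\varphi_t$. The end points of such paths from the identity form the group $\Diff_\ex(M)$ of exact diffeomorphisms. If $\varphi_t$ and $\psi_t$ have Hamiltonians $f_t$ and $h_t$, then by the chain rule
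\begin{equation}\label{eq:product}
\varphi_t\psi_t\quad\text{has Hamiltonian}\quad f_t+h_t\circ\varphi_t^{-1}.
\end{equation}

The right-invariant $H^s$ metric gives a path the length $\int_0^1\|\partial_t\varphi_t\circ\varphi_t^{-1}\|_{H^s}\,dt$. The geodesic distance $d$, on $\Diff_\ex(M)$ or on $\Diff_\mu(M)$, is the infimum of the lengths of paths in that group with given end points. It is symmetric, right-invariant, and satisfies the triangle inequality. Throughout, $s\leq-\frac12$. As in \cite{BHP}, the norm of an exact field is $\|\nabla^\omega f\|_{H^s}=\|f\|_{\dot H^{s+1}(M)}$. Other conventions work equally well, since we use only the bound \eqref{eq:local} below.

\subsection{Restriction to a coordinate cube}\label{sec:cube}

Let $Q=(-1,1)^m$ be a cube whose closure lies in a chart of $M$. We also regard $Q$ as a subset of the torus $\mathbb T^m=(\mathbb R/2\pi\mathbb Z)^m$, where the $H^{1/2}$ norm is
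\begin{equation*}
\|f\|_{1/2}^2=\sum_{k\in\mathbb Z^m}(1+|k|)\,|\hat f(k)|^2,
\qquad f(x)=\sum_{k\in\mathbb Z^m}\hat f(k)e^{ik\cdot x}.
\end{equation*}
We use two standard properties of this norm. Multiplication by a smooth function is bounded. So is the map $f\mapsto f\circ\psi^{-1}$ for a diffeomorphism $\psi$, and its operator norm $C_\psi$ is controlled by $\sup|D\psi|$ and $\sup|D(\psi^{-1})|$. Both statements are evident in $L^2$ and $H^1$ and follow in $H^{1/2}$ by interpolation \cite[Chapter~1]{LM}.

Sobolev norms on $M$ are locally dominated by the flat ones of the same or higher order, so\footnote{For $s<-1$ and non-compact $M$ the homogeneous norm may be infinite on test functions, in which case the metric is undefined. If it is finite on $C_c^\infty(M)$, then it is continuous there by the closed graph theorem. The bound then follows from $f=\Delta^jPf+Rf$, where $2j\geq|s+1|$, $P$ is a properly supported parametrix of $\Delta^j$, and $R$ is smoothing.}
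\begin{equation}\label{eq:local}
\|\nabla^\omega f\|_{H^s}\leq C_Q\|f\|_{1/2},\qquad\forall f\in C_c^\infty(Q).
\end{equation}
Let $G=\Diff_\ex(Q)$. Its elements extend by the identity to $M$ and to $\mathbb T^m$. Let $\delta$ be the right-invariant distance on $G$ defined by the length $\int_0^1\|f_t\|_{1/2}\,dt$ of paths with Hamiltonian supported in $Q$. By \eqref{eq:local},
\begin{equation}\label{eq:compare}
d\leq C_Q\,\delta\qquad\text{on }G.
\end{equation}
We write $\varphi_n\to\varphi$ if $\delta(\varphi_n,\varphi)\to0$. Limits are not assumed to be unique.

\subsection{Continuity of products and flows}

\begin{lemma}\label{lem:cont}
Assume the setting of Section~\ref{sec:cube}.
\begin{enumerate}
\item\label{item:group} Multiplication and inversion in $G$ are continuous with respect to $\delta$.
\item\label{item:flow} If $f_n,f\in C_c^\infty(Q)$ and $\|f_n-f\|_{1/2}\to0$, then $\Fl^{f_n}_1\to\Fl^f_1$.
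\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:group} By \eqref{eq:product}, left translation by $\psi$ multiplies lengths by at most $C_\psi$. Hence, if $\alpha_n\to\alpha$ and $\beta_n\to\beta$, then
\begin{equation*}
\delta(\alpha_n\beta_n^{-1},\alpha\beta^{-1})
=\delta(\alpha_n,\alpha\beta^{-1}\beta_n)
\leq\delta(\alpha_n,\alpha)+C_{\alpha\beta^{-1}}\,\delta(\beta,\beta_n)\to0.
\end{equation*}

\ref{item:flow} The path $\Fl^f_{1-t}\Fl^{f_n}_t$ joins $\Fl^f_1$ to $\Fl^{f_n}_1$. By \eqref{eq:product} its Hamiltonian is
\begin{equation*}
-f+f_n\circ\Fl^f_{t-1}=(f_n-f)\circ\Fl^f_{t-1}.
\end{equation*}
Its length is therefore at most $\|f_n-f\|_{1/2}\,\sup_{0\leq t\leq1}C_{\Fl^f_t}$, which tends to zero.
\end{proof}

\subsection{Walls with small $H^{1/2}$ norm}

\begin{lemma}\label{lem:wall}
For every $f\in C_c^\infty(Q)$ and $c\in(-1,1)$ there are $f_n\in C_c^\infty(Q)$ such that $\|f_n-f\|_{1/2}\to0$ and $\nabla^\omega f_n=0$ on the wall $\{x_1=c\}$.
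\end{lemma}

\begin{proof}
Set
\begin{equation*}
\ell_n=\sum_{k=1}^n\frac1k,\qquad
\xi_n(x)=\frac1{\ell_n}\sum_{k=1}^n\frac{\cos k(x_1-c)}{k},\qquad
f_n=(1-\xi_n)f.
\end{equation*}
On the wall $\xi_n=1$ and $\dd\xi_n=0$, so $\dd f_n=0$ there. Multiplication by $f$ is bounded, and
\begin{equation*}
\|\xi_n\|_{1/2}^2=\frac1{\ell_n^2}\sum_{k=1}^n\frac{1+k}{2k^2}\leq\frac1{\ell_n}\to0.\qedhere
\end{equation*}
\end{proof}

\section{Volume preserving diffeomorphisms and the SQG metric}\label{sec:main}

\subsection{A sequence with two limits}

The two lemmas imply that diffeomorphisms with small support commute up to distance zero.

\begin{theorem}\label{thm:local}
Assume the setting of Sections~\ref{sec:geo}--\ref{sec:cube}. Every point $p\in Q$ has an open neighborhood $U\subseteq Q$ such that
\begin{equation*}
d(\alpha\beta,\beta\alpha)=0\qquad\text{for all $\alpha,\beta\in G$ supported in $U$.}
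\end{equation*}
\end{theorem}

\begin{proof}
Choose $f\in C_c^\infty(Q)$ such that $\varphi=\Fl^f_1$ moves $p$; a small multiple of any function with $\dd f(p)\neq0$ will do. After permuting and reflecting the coordinates, there is $c$ with
\begin{equation*}
\varphi^{-1}(p)\in Q_-=Q\cap\{x_1<c\},\qquad p\in Q_+=Q\cap\{x_1>c\}.
\end{equation*}
Let $U=\varphi(Q_-)\cap Q_+$. Take $f_n$ from Lemma~\ref{lem:wall} and set $\varphi_n=\Fl^{f_n}_1$. The wall consists of rest points of $\nabla^\omega f_n$, so no trajectory crosses it, and $\varphi_n(Q_-)=Q_-$. Moreover, $\varphi_n\to\varphi$ by Lemma~\ref{lem:cont}\ref{item:flow}.

Now let $\alpha,\beta\in G$ be supported in $U$. The conjugate
\begin{equation*}
\alpha_n=(\varphi_n\varphi^{-1})\,\alpha\,(\varphi_n\varphi^{-1})^{-1}
\end{equation*}
is supported in $\varphi_n\varphi^{-1}(U)\subseteq Q_-$, whereas $\beta$ is supported in $Q_+$. Thus $\alpha_n\beta=\beta\alpha_n$. By Lemma~\ref{lem:cont}\ref{item:group} we have $\alpha_n\to\alpha$, and the sequence $\alpha_n\beta=\beta\alpha_n$ converges both to $\alpha\beta$ and to $\beta\alpha$. Hence $\delta(\alpha\beta,\beta\alpha)=0$, and \eqref{eq:compare} gives the claim.
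\end{proof}

\subsection{Degeneracy of the geodesic distance}

It remains to pick two diffeomorphisms which do not commute.

\begin{corollary}\label{cor:main}
If $M$ is an orientable Riemannian surface with volume form $\mu$, then the $H^{-1/2}$ geodesic distance on $\Diff_\mu(M)$ is degenerate.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:local} with $\omega=\mu$. Every non-empty open subset of $Q$ supports a non-trivial Hamiltonian flow. So we can choose $\alpha\neq\id$ in $G$ supported in $U$, then a non-empty open set $W\subseteq U$ with $\alpha(W)\cap W=\emptyset$, and finally $\beta\neq\id$ in $G$ supported in $W$. As $\alpha\beta\alpha^{-1}$ is supported in $\alpha(W)$, it differs from $\beta$. Thus $\alpha\beta\neq\beta\alpha$, although $d(\alpha\beta,\beta\alpha)=0$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Groups of exact diffeomorphisms}\label{sec:exact}

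The last sentence of the following theorem is \cite[Theorem~3]{BHP}. We obtain it by differentiating the commutators of Theorem~\ref{thm:local}, which requires neither a simplicity theorem nor a Lie group structure on $\Diff_\ex(M)$. Integrals and divergences refer to the volume form $\omega^{m/2}$.

\begin{theorem}\label{thm:exact}
Assume the setting of Section~\ref{sec:geo} with $M$ connected, and let $d$ be the $H^s$ geodesic distance on $\Diff_\ex(M)$, $s\leq-\frac12$. If a path $\varphi_t$ in $\Diff_\ex(M)$ has a Hamiltonian $h_t$ with $\int_Mh_t=0$ for all $t$, then $d(\varphi_0,\varphi_1)=0$. In particular, $d$ vanishes identically on $[\Diff_\ex(M),\Diff_\ex(M)]$, and on all of $\Diff_\ex(M)$ if $M$ is compact.
\end{theorem}

\begin{proof}
Write $\|f\|=\|\nabla^\omega f\|_{H^s}$. By \eqref{eq:local} and a partition of unity, this seminorm is dominated by the $C^1$ norm on functions supported in a fixed compact set. By right-invariance, $d(\id,\alpha\beta^{-1})=d(\beta,\alpha)$, so
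\begin{equation*}
N=\{\alpha\in\Diff_\ex(M):d(\id,\alpha)=0\}
\end{equation*}
is a subgroup. Let $V\subseteq C_c^\infty(M)$ consist of the values at $t=0$ of Hamiltonians of paths which start at the identity and stay in $N$. By \eqref{eq:product}, $V$ is closed under addition, and so is its closure $\overline V$ with respect to $\|\cdot\|$.

\smallskip\noindent{\bf Step 1.}
We claim that $\dd a(\nabla^\omega b)\in\overline V$ whenever $a,b\in C_c^\infty(U)$ and $U$ is as in Theorem~\ref{thm:local}. By that theorem, for each $\epsilon>0$ the path of commutators
\begin{equation*}
t\mapsto\Fl^a_{t/\epsilon}\,\Fl^b_\epsilon\,\Fl^a_{-t/\epsilon}\,\Fl^b_{-\epsilon}
\end{equation*}
stays in $N$. By \eqref{eq:product} its Hamiltonian at $t=0$ is $(a-a\circ\Fl^b_{-\epsilon})/\epsilon$. As $\epsilon\to0$, this converges to $\dd a(\nabla^\omega b)$ in $C^1$, with supports in a fixed compact set.

\smallskip\noindent{\bf Step 2.}
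We claim that $\overline V$ contains every $h\in C_c^\infty(M)$ with $\int_Mh=0$. On a connected oriented manifold, a compactly supported form of top degree with integral zero has a compactly supported primitive \cite[\S5]{BT}. Thus $h=\dv Y$ for a compactly supported vector field $Y$. The sets $U$ of Theorem~\ref{thm:local} cover $M$, so by a partition of unity we may assume that $Y$ is supported in one of them. There the fields $\nabla^\omega x_i$ form a frame. Hence $Y=\sum_ia_i\nabla^\omega b_i$ with $a_i,b_i\in C_c^\infty(U)$, where $b_i=x_i$ near the support of $Y$. Symplectic gradients are divergence free, so $h=\sum_i\dd a_i(\nabla^\omega b_i)\in\overline V$ by Step~1.

\smallskip\noindent{\bf Step 3.}
We claim that $d(\varphi_0,\varphi_1)=0$. Fix $t\in[0,1)$ and $v\in V$, and let $\gamma_\tau$ be a path in $N$ from the identity with initial Hamiltonian $v$. The path $\tau\mapsto\gamma_\tau\varphi_{t+\tau}$ starts at $\varphi_t$ with initial Hamiltonian $v+h_t$, and $d(\gamma_\tau\varphi_{t+\tau},\varphi_{t+\tau})=0$ by right-invariance. Therefore
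\begin{equation*}
\limsup_{\tau\downarrow0}\frac{d(\varphi_t,\varphi_{t+\tau})}{\tau}\leq\|v+h_t\|.
\end{equation*}
By Step~2 the right-hand side can be made arbitrarily small. So the continuous function $t\mapsto d(\varphi_0,\varphi_t)$ has right derivative zero everywhere on $[0,1)$, and it vanishes identically.

\smallskip\noindent{\bf Step 4.}
Let $\varphi_t$ be any path from the identity which has a Hamiltonian. If $M$ is compact, subtracting the mean of the Hamiltonian does not change the path, so $\varphi_1\in N$. For general $M$, \eqref{eq:product} shows that the integral of the Hamiltonian over $M$ is additive under products of paths. It therefore vanishes for the path $\varphi_t\psi\varphi_t^{-1}\psi^{-1}$, where $\psi\in\Diff_\ex(M)$ is arbitrary. Hence the group $N$ contains all commutators. Finally, $d$ vanishes on $N\times N$ by the triangle inequality.
\end{proof}

\begin{remark}
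The order $s=-\frac12$ is the limit of this method. For $\sigma>\frac12$, restriction to a hyperplane is continuous on $H^\sigma$, so Lemma~\ref{lem:wall} fails in that norm. The range $-\frac12<s<0$, left open in \cite{BHP}, is therefore not addressed here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Arn} V.~I. Arnold. Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits. \emph{Ann. Inst. Fourier}, 16(1):319--361, 1966.

\bibitem{ALD} A.~Avez, A.~Lichnerowicz, and A.~Diaz-Miranda. Sur l'alg\`ebre des automorphismes infinit\'esimaux d'une vari\'et\'e symplectique. \emph{J. Differential Geom.}, 9:1--40, 1974.

\bibitem{Ban} A.~Banyaga. Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique. \emph{Comment. Math. Helv.}, 53:174--227, 1978.

\bibitem{BBHM} M.~Bauer, M.~Bruveris, P.~Harms, and P.~W. Michor. Geodesic distance for right invariant Sobolev metrics of fractional order on the diffeomorphism group. \emph{Ann. Global Anal. Geom.}, 44(1):5--21, 2013.

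\bibitem{BHP} M.~Bauer, P.~Harms, and S.~C. Preston. Vanishing distance phenomena and the geometric approach to SQG. \emph{Arch. Ration. Mech. Anal.}, 235(3):1445--1466, 2020. arXiv:1805.04401.

\bibitem{BT} R.~Bott and L.~W. Tu. \emph{Differential Forms in Algebraic Topology}. Springer, 1982.

\bibitem{CG} X.~Chang and P.~Gartside. Minimum topological group topologies. arXiv:1510.07161, 2015.

\bibitem{EP} Y.~Eliashberg and L.~Polterovich. Bi-invariant metrics on the group of Hamiltonian diffeomorphisms. \emph{Internat. J. Math.}, 4(5):727--738, 1993.

\bibitem{JM1} R.~L. Jerrard and C.~Maor. Vanishing geodesic distance for right-invariant Sobolev metrics on diffeomorphism groups. \emph{Ann. Global Anal. Geom.}, 55(4):631--656, 2019.

\bibitem{JM2} R.~L. Jerrard and C.~Maor. Geodesic distance for right-invariant metrics on diffeomorphism groups: critical Sobolev exponents. \emph{Ann. Global Anal. Geom.}, 56(2):351--360, 2019.

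\bibitem{Kal} R.~R. Kallman. Uniqueness results for homeomorphism groups. \emph{Trans. Amer. Math. Soc.}, 295:389--396, 1986.

\bibitem{LM} J.-L. Lions and E.~Magenes. \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}. Springer, 1972.

\bibitem{MM} P.~W. Michor and D.~Mumford. Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms. \emph{Doc. Math.}, 10:217--245, 2005.

\bibitem{She} E.~Shelukhin. The Hofer norm of a contactomorphism. \emph{J. Symplectic Geom.}, 15(4):1173--1208, 2017.

\bibitem{Ush} M.~Usher. Submanifolds and the Hofer norm. arXiv:1201.2926, 2012.

\bibitem{Was} P.~Washabaugh. The SQG equation as a geodesic equation. \emph{Arch. Ration. Mech. Anal.}, 222(3):1269--1284, 2016.

\end{thebibliography}

\end{document}
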